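\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{{\rm i}}
\newcommand{\C}{\mathbb C}
\newcommand{\so}{{\rm so}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{Im}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1.}\ }
\newcommand{\stat}[2]{\medskip\noindent #1. {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\noindent{\Large The Unitary Dual of the $q$-Deformed}
\medskip

\noindent{\Large Pseudo-Orthogonal Algebras}

\vspace{9mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}. For every signature $(r,s)$ and every positive $q\ne1$, the Harish-Chandra modules of the Gavrilik--Klimyk algebra $U_q(\so_{r,s})$ are described in terms of real Lie groups. At each infinitesimal character they form a category equivalent to one for a group with Lie algebra $\so(N+k,k)\oplus\so(r-k,s-k)$, where $0\le k\le s$ and $N$ is large. The equivalence preserves unitarity in both directions. This reduces the whole unitary dual, including the strange series ($k>0$), to classical unitary duals.

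\vspace{2mm}
\noindent{\bf AMS subject classifications (2020)}. 17B37, 22E46, 22E47, 34M35.

\vspace{6mm}

\sect{1} Gavrilik and Klimyk [1] introduced a $q$-deformation of the enveloping algebra of $\so(n,\C)$ which keeps the chain $\so_n\supset\so_{n-1}$, together with its real forms $U_q(\so_{r,s})$. For $s=1$ they found unitary representations, among them a {\it strange series} with no limit at $q=1$. The algebra was later embedded in $U_q({\rm sl}_n)$ as a coideal [2], and its finite-dimensional representations were classified [3]. Infinite-dimensional representations have been worked out for $\so_{2,1}$ and $\so_{3,1}$ [4], for $\so_{2,2}$ [5], and in the most degenerate series for general $r,s$ [6]. These papers rest on explicit matrix elements, in cases where the compact subalgebra acts without multiplicities. For general $r,s$ we know of no description of the irreducible or of the unitary representations.

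We give such a description for all $r\ge s$ and all positive $q\ne1$. An infinitesimal character has some number $k$ of coordinates on the line $\im\lambda=\pi/\ln q$, which carries the strange series. We prove that the Harish-Chandra modules with this infinitesimal character form a category equivalent to one for a real group with Lie algebra
\[
\so(N+k,k)\oplus\so(r-k,s-k),
\]
where $N$ is any sufficiently large odd number. An irreducible module is unitary on one side exactly when it is unitary on the other. The precise statement is the Theorem of Section~10. For example, the strange series of [1] turns out to be the spherical complementary series of ${\rm SO}_0(N+1,1)$, whose length $N/2$ grows without bound.

Sections 3--5 construct a functor from classical modules to deformed ones. Sections 6 and 7 show that it is an equivalence when $k=0$. Sections 8 and 9 treat $k>0$.

Several ideas come from elsewhere. Arano [7] compared classical and quantum unitary duals for complex groups, using a different kind of deformation. That Stokes data produce Poisson--Lie groups, quantum groups and solutions of the reflection equation is due to Boalch [8], Toledano Laredo and Xu [9], and Xu [10]. Section~3 is a Fuchsian form of that construction, proved here directly. Lemma~4 is a Schlesinger transformation, the degree count of Section~7 follows the pattern of Shapovalov's determinant [11], and the independence of $N$ in Section~8 is akin to Olshanski's centralizer construction [12].

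\sect{2} Let $r\ge s\ge1$, $n=r+s\ge3$, $m=\lfloor n/2\rfloor$, $q=e^h$, and $[a]=\sinh(ha/2)/\sinh(h/2)$. We take $h>0$, since $q$ and $q^{-1}$ give the same algebra. The algebra $U_q=U_q(\so_{r,s})$ has generators $B_1,\dots,B_{n-1}$ (the $I_{j+1,j}$ of [1]) and relations
\begin{equation}\label{rel}
\begin{aligned}
B_jB_l&=B_lB_j &&(|j-l|>1),\\
B_j^2B_l-[2]B_jB_lB_j+B_lB_j^2&=-B_l &&(|j-l|=1).
\end{aligned}
\end{equation}
Its involution is $B_r^*=B_r$ and $B_j^*=-B_j$ for $j\ne r$. The $B_j$ with $j\neq r$ generate the compact subalgebra $U_q^K=U_q(\so_r)\otimes U_q(\so_s)$. We use three known facts.

\medskip\noindent
(Q1) [3] For $n\ge3$, finite-dimensional modules are completely reducible. An irreducible one is classical or nonclassical. The classical module $T_{\bf m}$ is given by Gel'fand--Tsetlin formulas, which are analytic in $h\in\mathbb R$ and at $h=0$ give the $\so_n$-module of highest weight ${\bf m}$. In a nonclassical module the eigenvalues of $B_1$ are real and nonzero. For $n=2$, classical will mean $B_1=\ii[a]$ with $a\in\frac12\mathbb Z$.

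\medskip\noindent
(Q2) [13, 14] Put $v=q^{1/2}$, $[x,y]_\pm=v^{\pm1/2}xy-v^{\mp1/2}yx$, $x^\pm_{a,a+1}=B_a$ and $x^\pm_{ab}=[B_a,x^\pm_{a+1,b}]_\pm$. The $x_{ab}=x^+_{ab}$ satisfy, for $a<b<c<d$,
\begin{equation}\label{pbw}
\begin{gathered}
[x_{ab},x_{bc}]_+=x_{ac},\qquad [x_{bc},x_{ac}]_+=x_{ab},\qquad [x_{ac},x_{ab}]_+=x_{bc},\\
[x_{ab},x_{cd}]=[x_{ad},x_{bc}]=0,\qquad
[x_{bd},x_{ac}]=(v-v^{-1})(x_{ab}x_{cd}-x_{ad}x_{bc}).
\end{gathered}
\end{equation}
Their lexicographically ordered monomials form a basis. The same holds for the $x^-_{ab}$, with $v^{-1}$ in place of $v$.

\medskip\noindent
(Q3) [14] For a set $J$ of $2l$ indices let ${\rm Pf}^\pm_J=\sum(-v^{\pm1})^\ell x^\pm_{a_1b_1}\cdots x^\pm_{a_lb_l}$. The sum runs over the pairings of $J$ with $a_i<b_i$ and $b_1<\dots<b_l$, and $\ell$ is the number of inversions of $(a_1,b_1,a_2,\dots)$. The elements
\[
C_l=\sum_{|J|=2l}v^{\sum_{j\in J}j-l(n+1)}\,{\rm Pf}^+_J\,{\rm Pf}^-_J,\qquad 1\le l\le m,
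\]
are central. Put $\lambda={\bf m}+\rho$ and $z_j=[\lambda_j]^2$. On $T_{\bf m}$ the element $(-1)^lC_l$ acts as the $l$th elementary symmetric function of the $z_j$ plus a fixed linear combination of the lower ones. For even $n$, ${\rm Pf}^+_{\{1,\dots,n\}}$ is also central, and acts as a nonzero constant times $\prod[\lambda_j]$.

\medskip
We identify $Z_q=\C[C_1,\dots,C_m]$ with the symmetric polynomials in the $z_j$. We write $Z$ for the symmetric polynomials in the $\lambda_j^2$, a subalgebra of the centre of $U(\so_n)$. An {\it infinitesimal character} is a point of $\Spec Z_q$ or of $\Spec Z$, so the Pfaffian is disregarded. The first $s$ elementary symmetric functions, given degrees $2,4,\dots,2s$, generate subalgebras $R_q\subset Z_q$ and $R\subset Z$.

A {\it Harish-Chandra module} for $U_q$ is a module which is a sum of classical irreducible $U_q^K$-modules. It is {\it unitary} if it has a positive definite invariant Hermitian form. By (Q1), a unitary module cannot contain nonclassical $U_q^K$-modules. Let $\mathcal C_q(z)$ be the category of Harish-Chandra modules of finite length with generalized infinitesimal character $z$.

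On the classical side, let $\g=\so(n,\C)=\mathfrak k\oplus\p$ have the basis $I_{lj}=E_{lj}-E_{jl}$. Let $G$ be the covering group of ${\rm SO}_0(r,s)$ with maximal compact subgroup $K={\rm Spin}(r)\times{\rm Spin}(s)$, where ${\rm Spin}(1)=1$. The elements ${\sf a}_j=\ii I_{r+j,j}$, $j\le s$, span $\mathfrak a$, and $M$ is the centralizer of $\mathfrak a$ in $K$. We put $\nu_j=\nu({\sf a}_j)$ and order the roots in the usual way. The normalized principal series $X(\sigma,\nu)$ has infinitesimal character $(\nu,\mu)$. Here $\mu$, the infinitesimal character of $\sigma$, consists of $m-s$ real numbers.

For a finite-dimensional $K$-module $W$ put $P_W=U(\g)\otimes_{U(\mathfrak k)}W$. Then $H=H(G)=\Hom_K(W,P_W)$ is the algebra of natural endomorphisms of the functor $\Hom_K(W,\cdot)$ on $(\g,K)$-modules. Hermitian duality makes it a $*$-algebra. The following facts hold for $G$ and for the other real reductive groups that we shall meet [15, 16, 17].

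\medskip\noindent
(C1) The algebra $\gr H=(S(\p)\otimes\End W)^K$ is free over $S(\p)^K$, of rank $\dim\End_MW$.

\medskip\noindent
(C2) Every irreducible module is a subquotient of a principal series. For a parabolic subgroup with Levi factor $L$, Frobenius reciprocity gives an injective filtered $*$-homomorphism $H(G)\to H(L)$. Its symbol is restriction to $\p_L$. For the minimal parabolic subgroup, this presents $a\in H$ as a polynomial function $a(\nu)$ with values in $\End_MW$.

\medskip\noindent
(C3) If no restricted root takes a real value on $\nu$, then the $X(\sigma,\nu)$ are irreducible, and two of them are equivalent only when their parameters are conjugate. (This combines Bruhat's theorem, the Langlands classification and the product formula for intertwining operators.)

\sect{3} We first map $U_q$ into $U(\g)[[h]]$. Put $\kappa=h/2\pi\ii$. The equation
\begin{equation}\label{ode}
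F'(\zeta)=\Bigl(\frac x\zeta+\frac y{\zeta-1}\Bigr)F(\zeta)
\end{equation}
has solutions $F_0=(1+O(\zeta))\zeta^x$ and $F_1=(1+O(1-\zeta))(1-\zeta)^y$. Drinfeld's associator [18] is $\Phi(x,y)=F_1^{-1}F_0$. As a formal series it is the exponential of a real Lie series with no linear term, and $\Phi(y,x)=\Phi(x,y)^{-1}$.

Suppose that elements $\tau_{ab}=\tau_{ba}$ satisfy $[\tau_{ab},\tau_{cd}]=[\tau_{ab},\tau_{ac}+\tau_{bc}]=0$ for distinct letters. Write $\tau_{JJ'}$ for the sum over $a\in J$, $b\in J'$. To a move $(JJ')J''\to J(J'J'')$ between complete bracketings of an ordered list of letters, attach $\Phi(\kappa\tau_{JJ'},\kappa\tau_{J'J''})$. By the pentagon identity, the product along a chain of moves depends only on its two ends.

Let $V=\C^n$ have the basis $e_j$. In $U(\g)\otimes\End V$ put
\[
\Omega=\sum_{j,l}I_{lj}\otimes E_{jl},\qquad
\tau_{0j}=E_{jj}\Omega,\qquad \tau_{jl}=\tfrac12\hat I_{lj}^{\,2},
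\]
where $\hat I=I\otimes1+1\otimes I$. These elements satisfy the relations above. Indeed, $\hat I_{lj}$ commutes with $\Omega$, the sum $\tau_{ab}+\tau_{ac}+\tau_{bc}$ is a Casimir element of $\so_3$ for nonzero letters, and
\[
[\tau_{0j},\tau_{0l}]=I_{lj}(E_{jl}+E_{lj})\Omega=-[\tau_{0j},\tau_{jl}].
\]
Let $\iota_j$ be the column $1\otimes e_j$ and $\omega_j=\iota_j^t\Omega$ the $j$th row of $\Omega$. Then $\tau_{0j}=\iota_j\omega_j$ and $\omega_j\iota_j=0$. For distinct nonzero $j,l,a$ one computes
\begin{equation}\label{int}
\begin{aligned}
(\tau_{0l}+\tau_{jl})\iota_j&=\tfrac12\iota_j(I_{lj}^2-1),& \tau_{la}\iota_j&=\tfrac12\iota_jI_{la}^2,\\
\omega_j(\tau_{0l}+\tau_{jl})&=\tfrac12(I_{lj}^2-1)\omega_j,& \omega_j\tau_{la}&=\tfrac12I_{la}^2\omega_j .
\end{aligned}
\end{equation}

Fix a bracketing $w$ of $1,\dots,n$. Let $\Psi_j$ be the product of associators leading from $w$ with $j+1$ replaced by $(0\ j{+}1)$ to $w$ with $j$ replaced by $(j\ 0)$. With $c_h=(h/2)/\sinh(h/2)$, define
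\[
B_j^w=c_h\,\omega_j\Psi_j\iota_{j+1},\qquad \tilde B_j^w=c_h\,\omega_{j+1}\Psi_j^{-1}\iota_j .
\]

\stat{PROPOSITION 1}{The $B_j^w$ satisfy (\ref{rel}), reduce to $I_{j+1,j}$ at $h=0$, and equal $-\tilde B_j^w$. The involution of $\so(r,s)$, with $h^*=h$, acts on them as on the generators of $U_q$.}

\pf Adding scalars to the arguments does not change $\Phi$. So by (\ref{int}), a change of $w$ conjugates all the $B_j^w$ and $\tilde B_j^w$ by one element. This element is the product of associators formed from the $\frac12I_{lj}^2$. We may therefore choose $w$ separately for each relation.

Suppose that $w$ contains $(j\ j{+}1)$, and write $I_{j+1,j}=I=\ii a$. On the span of $e_j,e_{j+1}$, equation (\ref{ode}) becomes $f_1'=\kappa If_2/\zeta$, $f_2'=\kappa If_1/(1-\zeta)$. We need $If_2(0)$ for the solution with $f(1)=(0,1)$. Iteration and the formula $\zeta(2,\dots,2)=\pi^{2l}/(2l+1)!$ for $l$ twos give $f_2(0)=\sinh(\pi\kappa I)/(\pi\kappa I)$. Hence
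\begin{equation}\label{rank2}
B_j^w=\ii[a],\qquad\text{and likewise}\qquad \tilde B_j^w=-\ii[a].
\end{equation}
If $|j-l|>1$, one bracketing contains both $(j\ j{+}1)$ and $(l\ l{+}1)$. So $B_j^w$ and $B_l^w$ commute.

Now let $w$ contain $(j{+}1\ j{+}2)$, and put $I=I_{j+2,j+1}=\ii a$. Then
\[
\Psi_j=\Psi'\,\Phi(\kappa\tau_{0,j+1},\kappa\tau_{j+1,j+2}),
\]
where the moves in $\Psi'$ keep the bracket $(j{+}1\ j{+}2)$. Thus $\Psi'$ commutes with $\hat I$, and $\omega_j\hat I=I\omega_j$. It follows that $Y_b=\omega_j\Psi'\iota_b$ satisfies $({\rm ad}\,I)^2Y_b=-Y_b$ for $b=j+1,j+2$. The other factor of $\Psi_j$ sends $\iota_{j+1}$ to $\iota_{j+1}g_1(I)+\iota_{j+2}g_2(I)$ for some series $g_1,g_2$. Therefore $B_j^w=Y^++Y^-$ with $aY^\pm=Y^\pm(a\pm1)$. Since $B_{j+1}^w=\ii[a]$, the cubic relation containing $B_{j+1}^2$ follows from
\begin{equation}\label{shift}
[a\pm1]^2-[2][a\pm1][a]+[a]^2=1 .
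\end{equation}
The mirror image of this argument, applied to $\tilde B^w_{j+1}$, gives the other one.

For the compact involution $I_{lj}^*=-I_{lj}$ we have $\kappa^*=-\kappa$, $\Omega^*=\Omega$ and $\tau^*\Omega=\Omega\tau$ for each of our $\tau$. Also $\Phi(\kappa x,\kappa y)^*=\Phi(\kappa x^*,\kappa y^*)^{-1}$. Hence every product $\Psi$ of associators satisfies
\begin{equation}\label{adj}
\Psi^*\Omega=\Omega\Psi^{-1},
\end{equation}
and $(B_j^w)^*=\tilde B_j^w=-B_j^w$. Finally, conjugation by ${\rm diag}(1_r,-1_s)$ on both tensor factors fixes every $\tau$. So the Cartan involution changes the sign of $B_r^w$ and fixes the other $B_j^w$.\eop

\sect{4} We now give $h$ a real value. For matrices, $\Phi(x,y)$ is defined and holomorphic as long as no two eigenvalues of $x$, and no two of $y$, differ by a nonzero integer. This holds for $\Phi(\kappa x,\kappa y)$, with $h$ near the real axis, whenever $x$ and $y$ have real eigenvalues.

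Let $p_1,p_2$ be the projections of $V=V_1\oplus V_2=\C^r\oplus\C^s$, and put $\Omega_i=p_i\Omega p_i$. From now on we use a bracketing
\[
w=(w_1\ r)(r{+}1\ w_2),
\]
where $w_2$ is empty if $s=1$, and drop the superscript $w$. For $j\ne r$, the proof of Proposition~1 shows that $B_j$ is conjugate to the element (\ref{rank2}) by associators whose arguments are $\kappa$ times self-adjoint elements of $U(\mathfrak k)$. For $j=r$, writing out the three moves and using (\ref{adj}) gives
\begin{equation}\label{Br}
B_r=c_h\,\eta_1^*\Sigma\,\eta_2=-c_h\,\eta_2^*\Sigma'\eta_1 .
\end{equation}
Here, with $x=\kappa p_1\Omega$ and $y=\kappa p_2\Omega$,
\[
\begin{aligned}
\Sigma&=p_1\Omega\,\Phi(x,y)^{-1}p_2,& \eta_1&=\Phi(\kappa\tau_{0r},\kappa\tau_{r,w_1})\,\iota_r,\\
\Sigma'&=p_2\Omega\,\Phi(x,y)\,p_1,& \eta_2&=\Phi(\kappa\tau_{0,r+1},\kappa\tau_{r+1,w_2})\,\iota_{r+1}.
\end{aligned}
\]
The column $\eta_1$ has values in $V_1$ and involves only $\so_r$. The column $\eta_2$ has values in $V_2$ and involves only $\so_s$.

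Let $X$ be an admissible $(\g,K)$-module. The operators $p_i\Omega$ commute with $K$, so they act on the finite-dimensional isotypic components of $X\otimes V$. They are block triangular with diagonal blocks $\Omega_i$ and $0$, so their eigenvalues are real, whatever $X$ is. The arguments in $\eta_i$ are $\kappa$ times nilpotent or self-adjoint operators. Thus all the $B_j$ act on $X$.

\stat{LEMMA 1}{Let $E_h$, $h\in\mathbb R$, be an analytic family of finite-dimensional modules over $U_q(\so_n)$ or over $U_q^K$. Suppose that each generator is diagonalizable with eigenvalues in $\ii[\frac12\mathbb Z]$. Then $E_h$ is a sum of classical modules, with the same multiplicities as $E_0$.}

\pf By (Q1), each $E_h$ is a sum of classical modules. The labels $a$ of the eigenvalues $\ii[a]$ are constant by continuity, so the highest weights that occur are bounded. Hence one decomposition occurs for a sequence $h\to0$. The traces of all words in the generators are analytic in $h$, so they agree with those of this decomposition for all $h$.\eop

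\stat{PROPOSITION 2}{The operators $B_j$ turn $X$ into a Harish-Chandra module $X_q$ for $U_q$. Each $K$-type becomes the classical $U_q^K$-module with the same highest weight. The functor $X\mapsto X_q$ commutes with Hermitian duality, and $Z_q$ acts on $X_q$ through the substitution $z_j=[\lambda_j]^2$.}

\pf A word in the $B_j$ applied to a vector is a holomorphic function of $h$ near the real axis, with values in a finite-dimensional space. Its Taylor series is that of Section~3. So the relations and the rule for adjoints follow from Proposition~1, and Lemma~1 gives the $K$-types.

Lemma~1 also shows that the finite-dimensional $\g$-module of highest weight ${\bf m}$ becomes $T_{\bf m}$. Such modules separate the elements of $U(\g)$. By (Q3), the formula for the action of $C_l$ therefore holds in $U(\g)[[h]]$, and then on $X$ by analytic continuation.\eop

In particular, we may identify $K$-modules with sums of classical $U_q^K$-modules.

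\sect{5} Two properties of the functor come from equation (\ref{ode}).

\stat{LEMMA 2}{Let $x$, $y$ and $x+y$ be matrices with purely imaginary eigenvalues. Let $\mathcal L$ be a space of solutions of (\ref{ode}) which is stable under monodromy. Then the space of values $\mathcal L(\zeta)$ does not depend on $\zeta$, and is stable under $x$ and $y$.}

\pf The exterior product of a basis of $\mathcal L$ has the form $\zeta^a(1-\zeta)^bf(\zeta)$, with $a,b$ imaginary and $f$ single-valued. At each of $0,1,\infty$ the solutions grow more slowly than any power. So $f$ is constant, and hence so is $\mathcal L(\zeta)$. The last assertion now follows from the equation.\eop

\stat{LEMMA 3}{If $X$ is admissible with real generalized infinitesimal character, then every $U_q$-submodule $X'$ of $X_q$ is a $\g$-submodule.}

\pf We first show that $\eta_2W$ generates $W\otimes V_2$ for every finite-dimensional unitary $\so_s$-module $W$. This is clear for $s=1$. Otherwise, suppose that a nonzero submodule of $(W\otimes V_2)^*$ annihilates $\eta_2W$. The operator $\tau_{r+1,w_2}$ is a difference of Casimir elements of $\so_s$ and $\so_{s-1}$, so this submodule is spanned by its eigenvectors $g$.

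Take $x=\kappa\tau_{0,r+1}$ and $y=\kappa\tau_{r+1,w_2}$ in (\ref{ode}). The operator $\tau_{0,r+1}+\tau_{r+1,w_2}$ commutes with $\tau_{0,w_2}$, which has real eigenvalues, and their sum is self-adjoint. So $x+y$ has imaginary eigenvalues. The row $gF_1^{-1}=g\Phi F_0^{-1}$ solves the dual equation. It is an eigenvector of the monodromy at $1$. It is single-valued at $0$, because $g\Phi\iota_{r+1}=0$ implies $g\Phi x=0$. By Lemma~2 it spans a constant line. So $g$ is proportional to $g\Phi$, and $g\iota_{r+1}=0$. But $W\otimes e_{r+1}$ generates $W\otimes V_2$, a contradiction. The same argument applies to $\eta_1$.

The subspace $X'$ is stable under $K$. The operator $\Sigma$ commutes with $K$, $\eta_1$ commutes with $\so_s$, and $\eta_2$ commutes with $\so_r$. Hence (\ref{Br}) and what we have just proved give
\[
\Sigma(X'\otimes V_2)\subset X'\otimes V_1,\qquad \Sigma'(X'\otimes V_1)\subset X'\otimes V_2 .
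\]
Now work in one isotypic component of $X\otimes V$, with $x=\kappa p_1\Omega$ and $y=\kappa p_2\Omega$. Put
\[
\mathcal L=F_0(X'\otimes V_1)+F_1(X'\otimes V_2).
\]
We have $e^{2\pi\ii x}-1=f(\Omega_1)p_1\Omega$ with $f(a)=(e^{ha}-1)/a$. So the monodromy at $0$ preserves $F_0(X'\otimes V_1)$ and changes $F_1u$ by $F_0f(\Omega_1)\Sigma u$ for $u\in X'\otimes V_2$. Thus it preserves $\mathcal L$, and by symmetry so does the monodromy at $1$.

The eigenvalues of $\Omega$ are real, since the infinitesimal character is real. By Lemma~2, $\mathcal L(\zeta)$ is constant and stable under $\Omega$. Letting $\zeta\to0$ and $\zeta\to1$ shows that it contains $X'\otimes V$. By dimension it equals $X'\otimes V$. Hence $X'$ is stable under the entries of $\Omega$.\eop

\stat{LEMMA 4}{Realize the principal series on functions on $K$. The operators of $X(\sigma,\nu)_q$ do not change when $\nu_1$ is replaced by $\nu_1'=2\pi\ii/h-\nu_1$.}

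\pf By (\ref{Br}) it is enough to show that $\Sigma$ does not change. The vector $\xi=e_1+\ii e_{r+1}$ is the highest weight vector of $V$. On $V$-valued functions of $g\in K$, consider the multiplication operators $\Xi=g\xi\xi^tg^{-1}$ and ${\sf a}=g{\sf a}_1g^{-1}$. They commute with $K$, and $[\Xi,p_2]=-{\sf a}$. If $\Omega'$ corresponds to $\nu_1'$, the formula for the induced action gives $\Omega'-\Omega=(\nu_1'-\nu_1){\sf a}$.

The module $X(\sigma,\nu)\otimes V$ has a submodule induced from $\C\xi$, which is the image of $\Xi$. It has a quotient induced from $V/\xi^\perp$, through which $\Xi$ factors. Since $\Omega$ is half a difference of Casimir operators, it is scalar on both:
\[
\Xi\Omega=\alpha\Xi,\qquad \Omega'\Xi=\beta\Xi,\qquad
\alpha=1-\tfrac n2-\nu_1,\qquad \beta=1-\tfrac n2+\nu_1' .
\]
Note that $\kappa\beta=1+\kappa\alpha$. By continuity we may assume that this number is not zero.

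Equation (\ref{ode}) reads $(\zeta-p_2)F'=\kappa\Omega F$. Put $d=\kappa(\nu_1-\nu_1')$ and
\[
\tilde F=F+\frac d{1+\kappa\alpha}\,\Xi\,(\zeta-p_2)F .
\]
Then $\tilde F'=F'+d\,\Xi F$, and therefore
\[
(\zeta-p_2)\tilde F'-\kappa\Omega'\tilde F=\bigl(\kappa(\Omega-\Omega')+d\,[\Xi,p_2]\bigr)F=0 .
\]
For $u\in X\otimes V_2$, the solution $F=F_1u$ is characterized by $F=(1-\zeta)^{\kappa\Omega_2}u+O(|1-\zeta|^{1/2})$ at $1$, and
\[
\Sigma u=\lim_{\zeta\to0}\kappa^{-1}\zeta^{1-\kappa\Omega_1}p_1F'(\zeta).
\]
We have $\tilde F-F=O(|1-\zeta|^{1/2})$ at $1$ and $\tilde F'-F'=O(|\zeta|^{-1/2})$ at $0$. So $\tilde F$ has the same $u$ and the same limit.\eop

\sect{6} We need a deformed version of (C1). Put $P^q_W=U_q\otimes_{U_q^K}W$, and filter it by the number of letters $B_r$. The algebra $H_q=\Hom_K(W,P^q_W)$ is filtered accordingly.

\stat{PROPOSITION 3}{$P_W^q$ is a Harish-Chandra module. The module $\gr H_q$ is free over $R_q$, and the degrees $d_i$ of a homogeneous basis are the same as for $\gr H$ over $R$.}

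\pf Place the indices in order on a circle and weight $x_{ab}$ by the length of its chord. The right-hand sides in (\ref{pbw}) then have lower weight than the left-hand sides. So the monomials form a basis for any ordering of the factors.

Put the $x_{ab}$ with $a\le r<b$ on the left. Modulo terms with fewer letters $B_r$, they generate the algebra $\mathcal M$ of quantum $r\times s$ matrices, with rows $a$ and columns $b$. Thus $\gr P^q_W=\mathcal M\otimes W$, and each step of the filtration of $P^q_W$ is an analytic family in $h$. Let $j\ne r$. By (\ref{rel}) and (\ref{shift}), any generator sends an eigenvector of $B_j$ with eigenvalue $\ii[a]$ into the sum of the eigenspaces for $\ii[a]$ and $\ii[a\pm1]$. So Lemma~1 applies, and $\gr P^q_W$ has the same graded $K$-types as $S(\p)\otimes W$. It remains to prove that $\gr P^q_W$ is free over $R_q$. Its isotypic components are then free too, with the classical Hilbert series.

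For $l\le s$, the symbol of $C_l$ is a combination, with nonzero coefficients, of the products $\det^+_{\alpha\beta}\det^-_{\alpha\beta}$. Here $\det^\pm_{\alpha\beta}$ is the quantum minor of the matrix $(x^\pm_{ab})$ with row set $\alpha$ and column set $\beta$, both of size $l$. We claim that, modulo terms with fewer letters $B_r$,
\begin{equation}\label{minor}
\det\nolimits^-_{\alpha\beta}=\gamma\det\nolimits^+_{\alpha\beta}+\sum x'u',\qquad\gamma\ne0 .
\end{equation}
Here $u'\in U_q^K$, and the $x'$ are monomials of degree $l$ in $\mathcal M$ whose total degree in all the $B_j$ is smaller than that of the minor.

To see this, pass to the graded algebra for the total degree, and divide by the left ideal generated by the $B_j$ with $j\ne r$. The quotient is identified with the quantum matrices in the $x^+_{ab}$, and also with those in the $x^-_{ab}$. By (\ref{pbw}), in either picture $B_j$ acts as the standard twisted derivation which replaces row $j+1$ by row $j$ (if $j<r$) or column $j$ by column $j+1$ (if $j>r$). The minor with rows $r-l+1,\dots,r$ and columns $r+1,\dots,r+l$ spans the vectors of its weight killed by the $B_j$ with $r-l<j<r$. This follows from the multiplicity-free decomposition of quantum matrices [19]. So for these rows and columns the two minors are proportional. Any other $\det^\pm_{\alpha\beta}$ is obtained from this one, up to a nonzero factor, by a word in the $B_j$ that does not depend on the sign. This proves (\ref{minor}).

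Now filter $\mathcal M$ by giving $x_{ab}$ the weight $-(b-r-a)^2$. The graded algebra consists of polynomials in $v$-commuting variables. The variables of maximal weight $0$ are $x_{a,r+a}$, $1\le a\le s$. They commute with each other, and each has total degree $r$. So the terms $x'$ in (\ref{minor}) contribute nothing of weight $0$ to $\det^+_{\alpha\beta}\det^-_{\alpha\beta}$. Being central, $C_l$ thus acts on the graded module as right multiplication by
\[
f_l=\sum_{|\alpha|=l}\gamma_\alpha\prod_{a\in\alpha}y_a,\qquad y_a=x_{a,r+a}^2,\qquad \gamma_\alpha\ne0 .
\]
If exactly $l\geq1$ of the $y_a$ are nonzero at a point, then $f_l\ne0$ there. So $f_1,\dots,f_s$ vanish simultaneously only at $0$, and $\C[y]$ is free over $\C[f]$. The graded module is free over $\C[y]$. Freeness lifts through the filtration.\eop

It follows that every irreducible Harish-Chandra module for $U_q$ is admissible and has an infinitesimal character. The algebra $H_q$ consists of the natural endomorphisms of $\Hom_K(W,\cdot)$, and is a $*$-algebra like $H$.

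\sect{7} For each $\mu$ occurring in $W$, let $\Lambda_\mu\subset\Spec Z$ be the set of points $(\nu,\mu)$, and let $\Lambda$ be the union of these sets. By (C2), $H$ is an algebra over $\C[\Lambda]$. Each $\Lambda_\mu$ projects isomorphically onto $\Spec R$. This identifies $R$, with its degree, with the symmetric polynomials in the $\nu_j^2$. Define $\Lambda^q_\mu$ and $\Lambda^q$ in $\Spec Z_q$ in the same way, with $[\mu_j]^2$ in place of $\mu_j^2$. Script letters will denote the associated analytic sheaves.

Apply Proposition~2 to the quotients of $P_W$ by ideals of $R$ of finite codimension. Since $\Phi$ is holomorphic, this gives a $*$-homomorphism
\[
\phi:H_q\longrightarrow\cH(\Lambda)
\]
which describes the action of $H_q$ on every $X_q$. The substitution $z_j=[\lambda_j]^2$ maps the domain
\[
\mathcal U=\{\,|\im\lambda_j|<\pi/h\ \text{ for all }j\,\}\subset\Spec Z
\]
biholomorphically onto its image, with which we identify it. The image consists of the $z$ with no coordinate in the ray $(-\infty,-\sinh^{-2}(h/2)]$.

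We shall compare algebras through their discriminants. Let $A$ be an algebra over $\C[\Lambda]$ which is free of finite rank over $R$ and generically semisimple. Let $D(A)\in R$ be the determinant of the trace form of its regular representation, and let $A_\mu$ be the torsion-free image of $A$ on $\Lambda_\mu$. For an irreducible divisor $\Delta\subset\Lambda$ put
\[
\delta_\Delta(A)=\sum_{\Lambda_\mu\supset\Delta}{\rm ord}_\Delta D(A_\mu)+2\,{\rm length}_\Delta\Bigl(\bigoplus_\mu A_\mu\Big/A\Bigr)\ \ge0 .
\]
This number depends only on the germ of $A$ on $\Lambda$ at a general point of $\Delta$, and not on the projection to $\Spec R$. Let $\deg\Delta$ be the degree of the irreducible equation of the image of $\Delta$ in $\Spec R$. The formula for the discriminant of a sublattice gives
\begin{equation}\label{deg}
\deg D(A)=\sum_\Delta\delta_\Delta(A)\deg\Delta .
\end{equation}
Call $\Delta$ {\it singular} for $A$ if $\delta_\Delta(A)>0$.

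\stat{LEMMA 5}{On an open subset of $\Lambda$, let $\mathcal A\subset\mathcal A'$, where $\mathcal A'$ is a coherent sheaf of algebras, torsion-free over $\Spec R$. If equality holds generically, and also at a general point of every component of a singular divisor of $A$ in this subset, then $\mathcal A=\mathcal A'$.}

\pf At a general point of any other divisor, $\mathcal A$ is its own dual for the trace form. Elements of $\mathcal A'$ have holomorphic traces, so equality holds there as well. A section of $\mathcal A'$ is thus a section of the free module $\mathcal A$ outside codimension two. Hartogs' theorem finishes the proof.\eop

By (C1), the rank of $H$ over $R$ is $\dim\End_MW$, doubled if $r=s$. If none of the numbers $\nu_j$, $\nu_i\pm\nu_j$ is real, the irreducible modules given by (C3) account for this whole rank. So $H$ is generically semisimple, and each singular divisor is the image in some $\Lambda_\mu$ of a hyperplane
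\begin{equation}\label{hyp}
\nu_j=c\qquad\text{or}\qquad\nu_i\pm\nu_j=c,\qquad c\in\mathbb R .
\end{equation}
The algebra $\gr H$ is generically semisimple too. Hence $\deg D(H)=2\sum d_i$.

\stat{PROPOSITION 4}{$H_q$ is an algebra over $\C[\Lambda^q]$, and $\phi$ induces an isomorphism $\cH_q\to\cH$ over $\mathcal U$. Each singular divisor of $H_q$ is the Zariski closure of the image of a hyperplane (\ref{hyp}).}

\pf Let $\mathfrak m\subset Z$ be the ideal of a real point $\lambda$. By Lemma~3, $W$ generates $P_W/\mathfrak mP_W$ over $U_q$. So $H_q\to H/\mathfrak mH$ is onto, and $\cH_q\to\cH$ is onto near $\lambda$.

Consequently the rank of $H_q$ along $\Lambda_\mu^q$ is at least that of $H$ along $\Lambda_\mu$. The total ranks are equal by Proposition~3, and $H_q$ is torsion-free. So $H_q$ is an algebra over $\C[\Lambda^q]$. Also, $\cH_q\to\cH$ is injective on $\mathcal U$, generically bijective, and bijective at every real point.

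Let $\Delta$ be a singular divisor of $H$, and $\Delta^q$ the closure of its image. Real points are Zariski dense in $\Delta$, so $\delta_{\Delta^q}(H_q)=\delta_\Delta(H)$. The degrees are equal too. For $\nu_j=c$ and for $\nu_i=\pm\nu_j$, the equation of $\Delta^q$ comes from that of $\Delta$ on replacing each square $a^2$ by $[a]^2$. For $\nu_i\pm\nu_j=c\ne0$, each factor $(\nu_i^2-(\nu_j+c)^2)(\nu_i^2-(\nu_j-c)^2)$ is replaced by
\[
\cosh^2h\nu_i+\cosh^2h\nu_j-2\cosh hc\,\cosh h\nu_i\cosh h\nu_j+\sinh^2hc ,
\]
which is quadratic in $z_i,z_j$.

Now (\ref{deg}) gives $\deg D(H_q)\ge\deg D(H)=2\sum d_i$. On the other hand, the trace on $H_q$ respects the filtrations, so Proposition~3 gives $\deg D(H_q)\le2\sum d_i$. Hence $H_q$ has no singular divisors other than the $\Delta^q$. Finally, $\Delta^q\cap\mathcal U=\Delta\cap\mathcal U$ is irreducible and contains real points. Lemma~5 applies.\eop

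\sect{8} We turn to the ray left out of $\mathcal U$. Its points are the numbers $[t+\pi\ii/h]^2$ with $t\ge0$.

Fix $1\le k\le s$. Let $L\subset G$ be the centralizer of ${\sf a}_1+\dots+{\sf a}_k$, with Lie algebra ${\rm gl}(k,\mathbb R)\oplus\so(r-k,s-k)$. The group $K_k=K\cap L$ is the preimage of
\[
\bigl\{({\rm diag}(g,g_1),{\rm diag}(g,g_2)):g\in{\rm O}(k)\bigr\}\subset{\rm SO}(r)\times{\rm SO}(s).
\]
For odd $N>k$, let $G_k$ be the finite covering of an open subgroup of ${\rm O}(N+k,k)\times{\rm O}(r-k,s-k)$ whose maximal compact subgroup is
\[
{\rm SO}(N+k)\times K_k .
\]
Here $K_k$ maps to ${\rm O}(k)\times{\rm O}(r-k)\times{\rm O}(s-k)$ by $(g,g_1,g_2)$. For $k=0$ we put $N=1$, $G_0=G$ and $K_0=K$.

As $N$ is odd, $L\times{\rm SO}(N)$ is a Levi subgroup of $G_k$. Write $t_1,\dots,t_k$ for the coordinates belonging to ${\rm gl}_k$, and $\nu'$, $\lambda'=(\nu',\mu)$ for those belonging to $\so_{n-2k}$. In $G$ we use the standard parabolic subgroup. In $G_k$ we use the one for which the simple roots of $\so(N+k,k)$ are
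\[
-t_1,\quad t_1-t_2,\quad\dots,\quad t_{k-1}-t_k .
\]

Let $W$ be a $K_k$-module, and let ${\rm SO}(N+k)$ act on it trivially. By (C2), $H(G_k)\subset H(L)$. These algebras are finite over
\[
Z_k=\C[t^2]^{\mathfrak S_k}\otimes Z'\qquad\text{and}\qquad Z_L=\C[t]^{\mathfrak S_k}\otimes Z'
\]
respectively, where $Z'$ consists of the symmetric polynomials in the $\lambda_j'^2$. The notions of Section~7 apply to $H(G_k)$, with $R$ replaced by $\C[t^2]^{\mathfrak S_k}\otimes R'$, where $R'\subset Z'$ is defined like $R$. Put
\[
H^{\rm ev}=\{a\in H(L):a(t,\nu')\text{ is even in }t_1\}.
\]
This is a $*$-algebra, finite over $Z_k$, and it does not depend on $N$.

\stat{LEMMA 6}{Let $G'$ be $G$ or $G_k$. Let $\tilde y\in\Spec Z_L$ be a general point of a component of the support of $H(L)$, or of a hyperplane in it of the form $t_i-t_j=c$, $\nu_j'=c$ or $\nu_i'\pm\nu_j'=c$. Then the map of stalks $\cH(G')\to\cH(L)_{\tilde y}$ is onto.}

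\pf Consider the cokernel of $Z_L\otimes H(G')\to H(L)$. Take a point of $\mathfrak a$ where none of $t_i$, $t_i+t_j$, $t_i\pm\nu_j'$ vanishes. Its centralizer lies in the Levi subgroup. By Luna's slice theorem [20], the symbol of our map is onto at this point. So the asymptotic cone of the support of the cokernel lies in the union of the hyperplanes $t_i=0$, $t_i+t_j=0$, $t_i\pm\nu'_j=0$. The support therefore contains none of the sets in the statement. At their general points the map from $\Spec Z_L$ to $\Spec Z$, or to $\Spec Z_k$, is \'etale. This gives the assertion on stalks.\eop

For $0<\varepsilon<\pi/2h$, let $\mathcal V\subset\Spec Z_k$ be the domain $|\im t_j|<\varepsilon$, $|\im\lambda_j'|<\pi/h-\varepsilon$. The map
\[
(t,\lambda')\longmapsto z=\bigl([t_j+\pi\ii/h]^2,\ [\lambda_j']^2\bigr)
\]
identifies $\mathcal V$ with an open subset of $\Spec Z_q$.

There is one exceptional case, $k=r=s$. There the central Pfaffian of (Q3) is invertible on $\mathcal V$ and splits $\cH_q$ into two factors. The $*$-automorphism $B_{n-1}\mapsto-B_{n-1}$ changes the sign of the Pfaffian, so it exchanges the two kinds of modules. In this case $\cH_q$ will denote the factor which acts on the modules $X(\sigma,t+\pi\ii/h)_q$.

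\stat{PROPOSITION 5}{(a) $H(G_k)=H^{\rm ev}$. (b) If $W$ is a $K$-module, then $\cH_q\cong\cH^{\rm ev}$ over $\mathcal V$. The isomorphism respects the involutions and is compatible with direct sums in $W$.}

\pf Let $\tilde y\in\Spec Z_L$ lie over $y\in\Spec Z_k$. We first show that $\cH^{\rm ev}_y\to\cH(L)_{\tilde y}$ is injective. An element of $\cH^{\rm ev}_y$ gives a function $a(t,\nu')$ near every signed permutation of the $t$-coordinate of $\tilde y$. Consider the set of those signed permutations near which it vanishes. This set is stable under $\mathfrak S_k$, because generic principal series of $L$ with permuted parameters are equivalent. It is stable under $t_1\mapsto-t_1$, by evenness. So it is empty or everything, which proves injectivity. Consequently,
\begin{equation}\label{crit}
\text{a subsheaf of $\cH^{\rm ev}$ which maps onto $\cH(L)_{\tilde y}$ equals $\cH^{\rm ev}$ at $y$.}
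\end{equation}

(a) Induce in stages through the Levi subgroup of the simple root $-t_1$. It has a factor $\so(N+1,1)$, and ${\rm SO}(N+1)$ acts trivially on $W$. So this factor contributes only polynomials in its Casimir element, which are even in $t_1$. Hence $H(G_k)\subset H^{\rm ev}$.

By the first fundamental theorem of invariant theory,
\[
\gr H(G_k)=\bigl(\C[{\rm Sym}_k]\otimes S(\p')\otimes\End W\bigr)^{K_k}.
\]
Here $\p'$ belongs to $\so(r-k,s-k)$, and ${\rm Sym}_k$ is the space of symmetric matrices, whose eigenvalues are the $t_j^2$. The fibre of this algebra is semisimple when the $t_j^2$ are distinct and $\nu'$ is general, even if some $t_j$ is zero. So the leading form of $D(H(G_k))$ is not divisible by $\prod t_j^2$, and no singular divisor has the form $t_j=c$.

By (C3), the singular divisors are therefore of the form $t_i\pm t_j=c$, or are hyperplanes (\ref{hyp}) in $\nu'$. Each of them lifts to a hyperplane of Lemma~6. That lemma, (\ref{crit}) and Lemma~5 give (a).

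(b) Compose $\phi$ with $H(G)\to H(L)$ and with the twist by the unitary character $|\det|^{\pi\ii/h}$ of $L$, so that $\nu_j=t_j+\pi\ii/h$ for $j\le k$. This is a $*$-homomorphism. By Lemma~4 its values are even in $t_1$. We obtain a map $\cH_q\to\cH^{\rm ev}$ over $\mathcal V$.

If $\im t_j<0$ for all $j$, then $(t+\pi\ii/h,\lambda')\in\mathcal U$, and there $\cH_q=\cH(G)$ by Proposition~4. A general point of $\mathcal V$ in the support has such a lift. So by Lemma~6 and (\ref{crit}), our map is generically onto. The generic ranks on the two sides are equal, so it is injective.

By Proposition~4, a singular divisor of $H_q$ meets $\mathcal V$ in hyperplanes $t_i\pm t_j=c$ with $c$ real, or in hyperplanes (\ref{hyp}) in $\nu'$. No others occur, as a comparison of imaginary parts shows. After sign changes of the $t_j$, a general point of such a hyperplane lifts to a point of Lemma~6 with all $\im t_j<0$. So the map is onto there, and Lemma~5 gives (b).\eop

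\sect{9} Proposition~5 involves only the vectors fixed by ${\rm SO}(N+k)$. We now show that they are enough. Let $t_j\ge0$, and let $N$ be odd with
\begin{equation}\label{N}
N>k,\qquad N>2\max t_j .
\end{equation}
Let $\mathcal C_k(t,\lambda')$ be the category of Harish-Chandra modules of finite length for $G_k$ with generalized infinitesimal character
\[
\bigl(t_1,\dots,t_k,\tfrac N2-1,\tfrac N2-2,\dots,\tfrac12\bigr)
\]
on the first factor and $\lambda'$ on the second. Write $X^0$ for the vectors of $X$ fixed by ${\rm SO}(N+k)$, and $X^1$ for those fixed by ${\rm SO}(N)$.

\stat{PROPOSITION 6}{If $X\in\mathcal C_k(t,\lambda')$ is irreducible, then $X^0\ne0$. An invariant Hermitian form on $X$ which is positive definite on $X^0$ is positive definite.}

\pf By (C2), $X$ is a subquotient of a principal series. The infinitesimal character of its ${\rm SO}(N)$-type consists of $(N-1)/2$ distinct positive elements of $\frac12+\mathbb Z$ taken from the list above. By (\ref{N}), this type is trivial. So $X$ is a subquotient of $\Ind Y$, where $Y$ is an $L$-module whose infinitesimal character for ${\rm gl}_k$ has coordinates $\pm t_j$.

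The module $\Ind Y$ consists of the $Y$-valued polynomial functions on the Stiefel manifold ${\rm SO}(N+k)/{\rm SO}(N)$. In particular, each of its ${\rm SO}(N+k)$-types contains vectors fixed by ${\rm SO}(N)$. The space $(\Ind Y)^1$ is $\C[u]\otimes Y$, where $u$ is the top $k\times k$ block of the frame. The pairing with $(\Ind Y^h)^1$, for the Hermitian dual $Y^h$, is integration against the probability measure proportional to
\begin{equation}\label{meas}
\det(1-u^tu)^{(N-k-1)/2}\,du\qquad\text{on}\qquad u^tu\le1 .
\end{equation}

Let $\mathfrak q\cong{\rm Mat}_k$ be the part of $\p$ for $\so(N+k,k)$ that commutes with ${\rm SO}(N)$. Let $\binom{A^{\vphantom t}}{0}$ be the $(N+k)\times k$ block of an element $A\in\mathfrak q$. Differentiating the action on isotropic frames gives
\begin{equation}\label{act}
Af=-\partial_Af+\sum_{a,b}(A^tu)_{ab}\,E_{ab}f .
\end{equation}
Here $E_{ab}\in{\rm gl}_k$ acts diagonally: on $\C[u]$ by right translations, and on $Y\otimes|\det|^{(N+k-1)/2}$. Our choice of parabolic subgroup twists $Y$ by the inverse transpose, which only changes the signs of the $t_j$. Formulas (\ref{meas}) and (\ref{act}) make sense with $N$ replaced by any real $N'\ge N$.

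Symmetrization defines a natural map $\gamma:S(\mathfrak q)\otimes X^0\to X^1$. We claim that for $\Ind Y$, and for each $N'$, it maps $S^{\le l}(\mathfrak q)\otimes Y$ bijectively onto the polynomials of degree at most $l$. By (\ref{act}), its part of top degree is induced by a product $\Omega_l\cdots\Omega_1$ on $Y\otimes(\C^k)^{\otimes l}$. Here $\Omega_a$ is the tensor Casimir operator of ${\rm gl}_k$ between the $a$th factor $\C^k$ and everything before it. Its eigenvalues lie in $\pm t_j+N'/2+\mathbb Z_{\ge0}$, so they are nonzero by (\ref{N}). The top part is therefore onto. It is bijective because both sides have the same finite $K_k$-multiplicities.

Let $\Gamma_N=\gamma^*\gamma$ be the Gram operator on $S^{\le l}(\mathfrak q)\otimes X^0$. Its entries are products of two elements of the enveloping algebra, followed by the projection onto $X^0$. It commutes with $K_k$, so on each isotypic component it is given by a self-adjoint element of $H(G_k)$ for a suitable $W$.

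Formulas (\ref{meas}) and (\ref{act}) compute the image of this element in $H(L)$, and define self-adjoint elements $\Gamma_{N'}\in H(L)$ for all real $N'\ge N$. They are rational in $N'$, since the moments of (\ref{meas}) are matrix beta integrals [21, Ch.~7]. By Proposition~5(a), they lie in $H^{\rm ev}$ for odd integers $N'$. Hence they lie in $H^{\rm ev}=H(G_k)$ for all $N'$, and so they all act on our fixed module $X$.

By the claim, applied to $Y$ and to $Y^h$, each $\Gamma_{N'}$ is invertible for $\Ind Y$. It is then invertible for every subquotient. So $\gamma$ is injective for every subquotient and bijective for $\Ind Y$. By exactness it is bijective for $X$. Since $X^1\ne0$, we get $X^0\ne0$.

Now rescale both $u$ and $A$ by $N'^{-1/2}$ and let $N'\to\infty$. The measure becomes Gaussian, and (\ref{act}) becomes $-\partial_A+\frac12{\rm tr}(A^tu)$, which does not involve $Y$. So the rescaled $\Gamma_{N'}$ tends to a positive definite matrix with scalar entries.

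Suppose that the form is positive definite on $X^0$. On each isotypic component, the rescaled $\Gamma_{N'}$ with $N\le N'\le\infty$ form a continuous path of invertible self-adjoint operators on a finite-dimensional Hilbert space. The last one is positive, so $\Gamma_N$ is positive. Thus the form is positive definite on $X^1$. Since every ${\rm SO}(N+k)$-type of $X$ meets $X^1$, it is positive definite on $X$.\eop

\sect{10} Any infinitesimal character of $U_q$ can be written as
\[
z=\bigl([t_1+\pi\ii/h]^2,\dots,[t_k+\pi\ii/h]^2,\ [\lambda_1']^2,\dots,[\lambda'_{m-k}]^2\bigr),
\]
with $t_j\ge0$ and $|\im\lambda_j'|<\pi/h$. The number $k$, the $t_j$ and the $\pm\lambda_j'$ are unique up to order.

\stat{THEOREM}{Every irreducible Harish-Chandra module for $U_q(\so_{r,s})$ is admissible and belongs to some $\mathcal C_q(z)$ with $k\le s$. Let $k\le s$, and let $N$ be odd and satisfy (\ref{N}) ($N=1$ if $k=0$). There is an equivalence of categories
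\[
\Theta:\mathcal C_k(t,\lambda')\longrightarrow\mathcal C_q(z),
\]
except that for $k=r=s$ it is an equivalence onto one of two direct factors of $\mathcal C_q(z)$, which are exchanged by $B_{n-1}\mapsto-B_{n-1}$. The $K$-types of $\Theta X$ are those of $\Ind_{K_k}^KX^{{\rm SO}(N+k)}$. An irreducible module $X$ is unitary if and only if $\Theta X$ is unitary. For $k=0$ one has $\Theta X=X_q$.}

\pf Admissibility follows from Proposition~3. By Proposition~4, the infinitesimal character of an irreducible module lies in some $\Lambda^q_\mu$. It then has at least $m-s$ coordinates $[\mu_j]^2\ge0$, so $k\le s$.

Let $W$ be a $K$-module. Proposition~4 (for $k=0$) and Proposition~5 (for $k>0$ and small $\varepsilon$) identify the completion of $H_q$ at $z$ with the completion of $H(G_k)$ at $(t,\lambda')$. The identification is compatible with enlarging $W$ and with the involutions.

The category $\mathcal C_k(t,\lambda')$ has finitely many irreducible objects, and every $K_k$-type occurs in some $K$-type. By Proposition~6 we can choose $W$ so that $\Hom_{K_k}(W,X^0)\ne0$ for each irreducible $X$. For this $W$, and for every larger one, the functor $X\mapsto\Hom_{K_k}(W,X^0)$ is an equivalence onto the finite-dimensional modules over the completed algebra.

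Let $Q\in\mathcal C_q(z)$ be irreducible (and in the chosen factor if $k=r=s$). Some larger module $W'$ has $\Hom_K(W',Q)\ne0$. This simple module over the completed algebra comes from an irreducible $X$, so $\Hom_K(W,Q)\ne0$ too. Hence $\Hom_K(W,\cdot)$ is an equivalence on the deformed side as well. We obtain $\Theta$, with
\[
\Hom_K(W,\Theta X)=\Hom_{K_k}(W,X^0)\qquad\text{for all }W .
\]
This gives the $K$-types.

An irreducible $Q$ is unitary exactly when every $\Hom_K(W,Q)$ has an inner product for which $H_q$ acts by a $*$-representation. This is because these spaces are simple or zero, so their invariant forms are unique up to scalars and fit together. For $Q=\Theta X$, the condition says that $X$ has an invariant Hermitian form which is positive definite on $X^0$. By Proposition~6, this means that $X$ is unitary.\eop

The irreducible unitary Harish-Chandra modules of $U_q(\so_{r,s})$ thus form the following list, which is complete and has no repetitions.
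\bigskip

(1) The modules $X_q$, where $X$ is an irreducible unitary representation of $G$ whose infinitesimal character satisfies $|\im\lambda_j|<\pi/h$ ({\it classical series}).

(2) For each $k=1,\dots,s$ and each $(t,\lambda')$, the modules $\Theta X$, where $X\in\mathcal C_k(t,\lambda')$ is an irreducible unitary representation of $G_k$, for one fixed $N$ satisfying (\ref{N}) ({\it strange series of depth $k$}).

(3) If $r=s$, the twists of the modules of depth $s$ by $B_{n-1}\mapsto-B_{n-1}$.
\bigskip

For $k=1$, the first factor of $G_1$ contributes the spherical principal series of ${\rm SO}_0(N+1,1)$, which is unitary for $0\le t<N/2$. So the strange series of depth one is parametrized by an arbitrary $t\ge0$ together with an irreducible unitary $(\so(r-1,s-1),K_1)$-module with $|\im\lambda_j'|<\pi/h$. For $s=1$ this is the strange series of [1] with its end point, and the Theorem shows that there is no further nonclassical series. For $k\ge2$, the answer is given by the higher rank groups ${\rm SO}(N+k,k)$, and the Theorem shows that this part of their unitary duals does not depend on $N$.

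The Theorem reduces the unitary dual to that of real groups, and we do not list the latter. It also transfers the Langlands classification, composition multiplicities and extensions within each category. We have not treated nonreal $q$, nor, when $r$ or $s$ equals $2$, weights of $\so_2$ outside $\frac12\mathbb Z$.

\bigskip
\noindent{\bf References}
\medskip

\noindent 1. Gavrilik, A. M. and Klimyk, A. U., {\it Lett. Math. Phys.} {\bf 21}, 215 (1991); arXiv:math/0203201.

\noindent 2. Noumi, M., {\it Adv. Math.} {\bf 123}, 16 (1996).

\noindent 3. Iorgov, N. Z. and Klimyk, A. U., {\it Int. J. Math. Math. Sci.} {\bf 2005}, 225 (2005); arXiv:math/0702482.

\noindent 4. Gavrilik, A. M. and Klimyk, A. U., {\it J. Math. Phys.} {\bf 35}, 3670 (1994).

\noindent 5. Klimyk, A. U., arXiv:q-alg/9709035.

\noindent 6. Groza, V. A., {\it SIGMA} {\bf 3}, 064 (2007); arXiv:0705.0276.

\noindent 7. Arano, Y., {\it Comm. Math. Phys.} {\bf 351}, 1137 (2017).

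\noindent 8. Boalch, P., {\it Invent. Math.} {\bf 146}, 479 (2001).

\noindent 9. Toledano Laredo, V. and Xu, X., arXiv:2202.10298.

\noindent 10. Xu, X., arXiv:1801.00123, arXiv:2006.03393 and arXiv:2012.15673.

\noindent 11. Shapovalov, N. N., {\it Funct. Anal. Appl.} {\bf 6}, 307 (1972).

\noindent 12. Molev, A. and Olshanski, G., arXiv:q-alg/9712050.

\noindent 13. Iorgov, N. Z. and Klimyk, A. U., arXiv:math/0007105.

\noindent 14. Gavrilik, A. M. and Iorgov, N. Z., arXiv:math/9911201.

\noindent 15. Kostant, B. and Rallis, S., {\it Amer. J. Math.} {\bf 93}, 753 (1971).

\noindent 16. Lepowsky, J., {\it Trans. Amer. Math. Soc.} {\bf 176}, 1 (1973).

\noindent 17. Wallach, N. R., {\it Real Reductive Groups I, II}, Academic Press, Boston, 1988, 1992.

\noindent 18. Drinfeld, V. G., {\it Leningrad Math. J.} {\bf 2}, 829 (1991).

\noindent 19. Noumi, M., Yamada, H., and Mimachi, K., {\it Japan. J. Math.} {\bf 19}, 31 (1993).

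\noindent 20. Luna, D., {\it Bull. Soc. Math. France, M\'em.} {\bf 33}, 81 (1973).

\noindent 21. Muirhead, R. J., {\it Aspects of Multivariate Statistical Theory}, Wiley, New York, 1982.

\end{document}
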